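\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\RelCat}{\mathbf{RelCat}}
\newcommand{\sS}{\mathrm{s}\mathbf{S}}
\newcommand{\mn}[1]{\check{\mathbf{#1}}}
\newcommand{\mx}[1]{\hat{\mathbf{#1}}}
\newcommand{\pq}{\mn p\times\mx q}
\DeclareMathOperator{\diag}{diag}
\newcommand{\lead}{\par\medskip}

\begin{document}

\title[The theorem of Barwick and Kan]
{Relative categories: A short proof of the theorem of Barwick and Kan}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize Dwyer maps by a lifting property, and use this to give a
short construction of the Barwick--Kan model structures on the category of
relative categories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Summary}

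A \emph{relative category} is a category in which certain maps have been
singled out as weak equivalences. Clark Barwick and Dan Kan \cite[6.1]{BK1}
proved that
\begin{enumerate}
\item every left Bousfield localization of the Reedy model structure on
  bisimplicial sets, for instance the complete Segal space structure of
  Charles Rezk \cite{R}, can be transferred to relative categories along a
  twice subdivided nerve,
\item the result is left proper and Quillen equivalent to the structure one
  started from, and
\item its cofibrations are \emph{Dwyer maps} and its cofibrant objects are
  \emph{relative posets}.
\end{enumerate}

We give a shorter proof of the whole of this theorem (\ref{thm}). A Dwyer map
is defined by the existence of a neighborhood and a deformation retraction.
Our main observation (\ref{lift}) is that these data amount to the solution
of a lifting problem, and that \emph{the Dwyer maps are exactly the maps with
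the left lifting property with respect to an explicit family of projections}.

\subsection{Further details}

The only earlier proof known to us is the original one
\cite[\S\S7--10]{BK1}, which adapts Bob Thomason's treatment of ordinary
categories \cite{Th}. Much of it is spent building retractions and homotopies
by hand. We dispense with this work in three places.
\begin{enumerate}
\item In \cite[9.1--9.3]{BK1} new retractions are constructed for retracts,
  for pushouts, for composites and, by means of coherent choices, for
  transfinite composites of Dwyer maps. A skeletal induction
  \cite[9.6]{BK1} then leads from boundary inclusions to all monomorphisms.
  The lifting property replaces all of these arguments.
\item The description of a pushout along a Dwyer map and of its neighborhood
  in \cite[9.2]{BK1} is no longer needed. The little that we must know about
  such a pushout is found by mapping it into a cone (\ref{push}).
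\item That subdivision preserves homotopies is deduced in \cite[7.3]{BK1}
  from formulas for a long zigzag, whose verification is left to the reader.
  We only have to see that a certain union of two chains is a chain
  (\ref{subdiv}).
\end{enumerate}

The overall plan remains that of Thomason, Barwick and Kan, as do several
short steps, all of which we prove in full. The retraction in \ref{mono} is
that of \cite[9.4]{BK1}. Decomposing a nerve by means of two cosieves, as in
\ref{push}, comes from \cite[4.3]{Th} and \cite[10.1]{BK1}, and the cell
induction in \ref{unit} is a form of \cite[10.3]{BK1}. The diagonal argument
of \ref{homot} and \ref{prfkey} is due to Dana Latch, Thomason and Steve
Wilson \cite{LTW}, and was made relative in \cite[\S\S7--8]{BK1}.

The notion of Dwyer map used here is the relative form of Denis-Charles
Cisinski's \cite{C}. The device in \ref{subdiv} of changing a map one point at
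a time is borrowed from the theory of finite spaces, as in Jonathan Barmak and
Gabriel Minian \cite[\S4]{BM}. The good behavior of sieves and cosieves under
colimits is well known; compare \cite[\S5]{AM}. The lifting property is
modelled on the classical description of Hurewicz cofibrations as the maps
that lift against all evaluation maps $Y^{I}\to Y$. We have not found it in
the literature, even for ordinary categories.

Some neighboring results already have simple proofs. Barwick and Kan
\cite{BK2} showed directly that Rezk's nerve is an equivalence of homotopy
theories, and Kensuke Arakawa and Bastiaan Cnossen \cite{AC} gave a short proof
that it computes the $\infty$-categorical localization. Neither argument
produces a model structure, and we do not use them.

\section{An overview}

There are three parts. The first one contains

\subsection{The statement}

In \S\ref{sec:rel} and \S\ref{sec:prelim} we recall the definitions, among
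them those of the nerve $N$ and the subdivided nerve $N_\xi$, and list the
standard facts that we take for granted. The theorem is stated in
\S\ref{sec:main}, together with a lemma which says that $N$ and $N_\xi$ are
Reedy equivalent.

\lead
The second part is

\subsection{The proof of the lemma}

This takes up \S\ref{sec:nerves} and makes no use of Dwyer maps.

\lead
The third part is

\subsection{The proof of the theorem}

In \S\ref{sec:dwyer} we establish the lifting property and show that
\begin{enumerate}
\item the left adjoint of $N_\xi$ turns monomorphisms into Dwyer maps, and
\item $N_\xi$ turns pushouts along Dwyer maps into homotopy pushouts.
\end{enumerate}
From there on the argument is formal (\S\ref{sec:proof}).

\section{Relative categories and their subdivisions}\label{sec:rel}

This section fixes our terminology, which follows \cite{BK1}.

\subsection{Relative categories}\label{relcat}

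A \textbf{relative category} is a small category equipped with a subcategory
that contains every object. The maps in this subcategory are the \textbf{weak
equivalences}, and the functors that preserve them are the maps of the
category $\RelCat$. Full subcategories are always given the induced weak
equivalences. A \textbf{relative poset} is a relative category whose
underlying category is a poset. The poset $0<\dots<p$ is written $\mn p$ when
only the identities are weak equivalences, and $\mx p$ when all maps are.

We use the following elementary facts.
\begin{enumerate}
\item $\RelCat$ is locally presentable, and taking the set of objects
  preserves colimits.
\item Filtered colimits are formed separately on objects, maps and weak
  equivalences. Hence $\RelCat(P,-)$ preserves them if $P$ is finite.
\item $\RelCat$ is cartesian closed. The objects of $X^{Y}$ are the maps
  $Y\to X$, its maps are the natural transformations, and its weak
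  equivalences are the \textbf{natural weak equivalences}, i.e.\ the natural
  transformations whose components are weak equivalences.
\end{enumerate}

\subsection{Homotopies}\label{htpy}

A natural weak equivalence between maps $X\to Y$ is the same as a map
$X\times\mx 1\to Y$. Two maps are \textbf{homotopic} if a finite zigzag of
these joins them, and a \textbf{homotopy equivalence} is a map that is
invertible up to homotopy. Homotopy is compatible with composition, so
homotopy equivalences have the two-out-of-three property. Moreover
\begin{enumerate}
\item the projection $X\times\mx q\to X$ is a homotopy equivalence, with
  inverse $x\mapsto(x,0)$, and
\item every functor $X^{(-)}$ preserves homotopy equivalences, because a
  natural weak equivalence $f\to g$ induces one $f^{*}\to g^{*}$.
\end{enumerate}

\subsection{Dwyer maps}\label{dwyer}

A full subcategory $A\subset B$ is a \textbf{sieve} if it contains the source
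of each map whose target it contains, and a \textbf{cosieve} if the dual
condition holds. The full subcategory $B\setminus A$ on the objects outside a
sieve $A$ is a cosieve. The cosieves $U\subset B$ correspond to the maps
$\chi_U\colon B\to\mx 1$, by $U=\chi_U^{-1}(1)$.

For a sieve $A\subset B$, let $ZA$ be the cosieve of those objects that
receive a map from an object of $A$. Then $A\subset B$ is a \textbf{Dwyer
inclusion} if there are
\begin{enumerate}
\item a map $r\colon ZA\to A$, and
\item a natural weak equivalence $s\colon r\to 1_{ZA}$,
\end{enumerate}
both of which restrict to the identity on $A$. In that case $A\to ZA$ is a
homotopy equivalence. A \textbf{Dwyer map} is an isomorphism followed by a
Dwyer inclusion.

\subsection{Subdivisions}

A \textbf{chain} in a relative poset $P$ is a finite nonempty totally ordered
subset. The \textbf{terminal subdivision} $\xi_tP$ is the set of chains
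ordered by inclusion, and the \textbf{initial subdivision} $\xi_iP$ is the
same set ordered by reverse inclusion. They have order preserving projections
\[
  \pi_t=\max\colon\xi_tP\longrightarrow P
  \qquad\text{and}\qquad
  \pi_i=\min\colon\xi_iP\longrightarrow P,
\]
and a map in either subdivision is a weak equivalence iff its projection is
one. Taking images of chains makes $\xi_t$ and $\xi_i$ into functors and the
projections into natural transformations. We put
\[
  \xi=\xi_t\xi_i
  \qquad\text{and}\qquad
  \pi=\pi_i\pi_t\colon\xi P\longrightarrow P.
\]

\section{Some preliminaries}\label{sec:prelim}

Here we recall what we need about bisimplicial sets and model structures, and
define the two nerves.

\subsection{Bisimplicial sets}

Let $\sS$ be the category of bisimplicial sets and $\Delta[p,q]$ its
representable objects. The \textbf{faces} of $\Delta[p,q]$ are indexed by the
subposets $a\times b\subset\pq$ with $a$ and $b$ nonempty. The union of the
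proper faces is $\partial\Delta[p,q]$. It is also their colimit, as each
bisimplex lies in a smallest face.

A map $L\to M$ is a \textbf{Reedy equivalence} if every $L(p,-)\to M(p,-)$ is
a weak equivalence of simplicial sets. These maps are the weak equivalences of
the \textbf{Reedy model structure}, which is proper and cofibrantly generated
\cite[Ch.~15]{H}. Its cofibrations are the monomorphisms, and they are
generated by the inclusions $\partial\Delta[p,q]\to\Delta[p,q]$. By a
\textbf{left Bousfield localization} of it we mean any cofibrantly generated
model structure with the same cofibrations in which the Reedy equivalences are
weak equivalences. All objects being cofibrant, such a structure is left
proper.

We will use two classical facts about simplicial sets.
\begin{enumerate}
\item Weak equivalences, and hence Reedy equivalences, are closed under
  filtered colimits.
\item The \textbf{diagonal lemma} \cite[Ch.~IV, \S1]{GJ}: if a map in $\sS$ is
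  a weak equivalence for each fixed value of the first index, or for each
  fixed value of the second, then its diagonal is a weak equivalence.
\end{enumerate}

\subsection{Homotopy pushouts}\label{hpo}

In any one of these model structures, a commutative square
\[
  \xymatrix@=1.5em{L_0\ar[r]\ar[d] & L_2\ar[d]\\ L_1\ar[r] & L_3}
\]
is a \textbf{homotopy pushout} if $L'\amalg_{L_0}L_2\to L_3$ is a weak
equivalence for some, or equivalently every, factorization $L_0\to L'\to L_1$
into a monomorphism and a weak equivalence. A Reedy homotopy pushout is
therefore a homotopy pushout in every localization. The following consequences
of left properness are standard (see \cite[\S\S13.3 and 13.5]{H}).
\begin{enumerate}
\item Pushouts along monomorphisms, squares with two opposite sides weak
  equivalences, and composites of two homotopy pushouts are homotopy pushouts.
\item Suppose that a map from a homotopy pushout to another square is a weak
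  equivalence at $L_0$, $L_1$ and $L_2$. Then it is one at $L_3$ iff the other
  square is a homotopy pushout.
\item If, in a homotopy pushout, one of the two maps out of $L_0$ is a weak
  equivalence, then so is the opposite side.
\end{enumerate}

\subsection{Kan's transfer theorem}\label{kan}

(\cite[11.3.2]{H}) Let $\mathbf F$ be a model category with generating
cofibrations $I$ and generating trivial cofibrations $J$, let $\mathbf G$ be
locally presentable, and let $F\colon\mathbf F\to\mathbf G$ have a right
adjoint $G$. Assume that $G$ takes every transfinite composite of pushouts of
maps in $FJ$ to a weak equivalence. Then $FI$ and $FJ$ generate a model
structure on $\mathbf G$, whose weak equivalences and fibrations are the maps
that $G$ takes to such. The adjunction is then said to \textbf{lift} the model
structure of $\mathbf F$.

\subsection{The two nerves}\label{nerves}

The functors $N,N_\xi\colon\RelCat\to\sS$ are given by
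\[
  NX(p,q)=\RelCat(\pq,X)
  \qquad\text{and}\qquad
  N_\xi X(p,q)=\RelCat\bigl(\xi(\pq),X\bigr),
\]
and $\pi$ induces a natural transformation $\pi^{*}\colon N\to N_\xi$. The
functor $N_\xi$ has a left adjoint $K_\xi$, with
$K_\xi\Delta[p,q]=\xi(\pq)$. By \ref{relcat}(ii), $N_\xi$ preserves filtered
colimits.

\section{A statement of the result}\label{sec:main}

Our goal is the following result of \cite[6.1]{BK1}.

\subsection{Theorem}\label{thm}

{\itshape Give $\sS$ the Reedy model structure or any left Bousfield
localization of it. Then $K_\xi\dashv N_\xi$ lifts this structure to a
cofibrantly generated left proper model structure on $\RelCat$, and is a
Quillen equivalence between the two. In the lifted structure
\begin{enumerate}
\item the weak equivalences are the maps that $N_\xi$, or equivalently $N$,
  takes to weak equivalences,
\item the fibrations are the maps that $N_\xi$ takes to fibrations,
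\item all cofibrations are Dwyer maps, and
\item all cofibrant objects are relative posets.
\end{enumerate}
If the structure on $\sS$ is right proper, as the Reedy structure is, then so
is its lift.\par}

\lead
That $N$ and $N_\xi$ give the same class in (i) is a consequence of the

\subsection{Comparison lemma}\label{key}

\emph{For every relative category $X$, the map $\pi^{*}\colon NX\to N_\xi X$
is a Reedy equivalence.}

\section{Proof of lemma \ref{key}}\label{sec:nerves}

We show that
\begin{enumerate}
\item $\pi\colon\xi(\pq)\to\pq$ is a homotopy equivalence, and that
\item both nerves respect homotopy equivalences,
\end{enumerate}
after which the lemma follows from the diagonal lemma.

\subsection{Proposition}\label{subdiv}

\emph{The functors $\xi_t$ and $\xi_i$ preserve homotopies between maps of
finite relative posets.}

\begin{proof}
Let $H\colon P\times\mx 1\to Q$ be a natural weak equivalence $f\to g$. Each
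cosieve $U\subset P$ gives a map $f_U=H\circ(1,\chi_U)$, and each inclusion
$U\subset U'$ gives a natural weak equivalence $f_U\to f_{U'}$. We have
$f_\emptyset=f$ and $f_P=g$, and one can get from $\emptyset$ to $P$ through
cosieves by adding one element at a time. So we may assume that $f$ and $g$
differ on at most one element.

If $y<z$, then $f$ and $g$ agree on $y$ or on $z$, and hence
$fy\le gy\le fz\le gz$. For every chain $\sigma$, the set
\[
  h\sigma=f\sigma\cup g\sigma
\]
is therefore a chain, with minimum $f(\min\sigma)$ and maximum
$g(\max\sigma)$. Thus $h$ is a map of relative posets for either subdivision.
The inclusions $f\sigma\subset h\sigma\supset g\sigma$ project to identities
or to components of $f\to g$, so they form the required zigzag of natural weak
equivalences.
\end{proof}

\subsection{Proposition}\label{proj}

\emph{The map $\pi\colon\xi(\pq)\to\pq$ is a homotopy equivalence.}

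\begin{proof}
The projections $\pi_t$ and $\pi_i$ onto $\mn p$ have the sections
$k\mapsto\{0,\dots,k\}$ and $k\mapsto\{k,\dots,p\}$. These are homotopy
inverses, because the inclusions
\[
  \sigma\subset\{0,\dots,\max\sigma\}
  \qquad\text{and}\qquad
  \sigma\subset\{\min\sigma,\dots,p\}
\]
are natural weak equivalences in $\xi_t\mn p$ and $\xi_i\mn p$ respectively.
By \ref{subdiv} and naturality, $\pi_t$ and $\pi_i$ are then homotopy
equivalences for every finite relative poset that is homotopy equivalent to
$\mn p$. Apply this first to $\pq$ and then to $\xi_i(\pq)$.
\end{proof}

\subsection{Proposition}\label{homot}

{\itshape Let $\alpha$ be a cosimplicial relative category that admits a
cosimplicial map $\varepsilon\colon\alpha^{q}\to\mx q$. Then the functor
$n_\alpha=\RelCat(\alpha^{\bullet},-)$ takes homotopy equivalences to weak
equivalences of simplicial sets. In particular $N$ and $N_\xi$ take homotopy
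equivalences to Reedy equivalences.\par}

\begin{proof}
A map $H\colon X\times\mx 1\to Y$ induces the simplicial homotopy
$n_\alpha X\times\Delta[1]\to n_\alpha Y$ that sends a pair
$(x\colon\alpha^{q}\to X,\ t\colon\mx q\to\mx 1)$ to
$H\circ(x,t\varepsilon)$. For the last claim, fix $p$ and take
$\alpha^{q}=\pq$ or $\alpha^{q}=\xi(\pq)$.
\end{proof}

\subsection{Completion of the proof}\label{prfkey}

Fix $X$ and $p$, and put $\alpha^{q}=\pq$ and $\beta^{q}=\xi(\pq)$. We must
show that $\pi^{*}\colon n_\alpha X\to n_\beta X$ is a weak equivalence. For
$\gamma=\alpha$ or $\beta$, consider the bisimplicial set
\[
  T_\gamma(q,m)=\RelCat(\gamma^{q}\times\mx m,X).
\]
The projections $\gamma^{q}\times\mx m\to\gamma^{q}$ give the horizontal maps
of a commutative square
\[
  \xymatrix@R=1.6em{
    n_\alpha X\ar[r]\ar[d]_{\pi^{*}} & \diag T_\alpha\ar[d]^{\pi^{*}}\\
    n_\beta X\ar[r] & \diag T_\beta .}
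\]
Each horizontal map is the diagonal of a map which for fixed $m$ is
$n_\gamma X\to n_\gamma(X^{\mx m})$. The right hand map is the diagonal of a
map which for fixed $q$ is
\[
  \RelCat(\hat\bullet,X^{\alpha^{q}})\longrightarrow
  \RelCat(\hat\bullet,X^{\beta^{q}}).
\]
By \ref{htpy} and \ref{proj}, the maps $X\to X^{\mx m}$ and
$X^{\alpha^{q}}\to X^{\beta^{q}}$ are homotopy equivalences. So \ref{homot}
and the diagonal lemma show that these three sides of the square are weak
equivalences, and then so is the fourth. \qed

\section{Dwyer maps}\label{sec:dwyer}

The purpose of this section is to
\begin{enumerate}
\item characterize Dwyer maps by a lifting property (\ref{lift}),
\item obtain them from monomorphisms of bisimplicial sets (\ref{mono}), and
\item study the nerves of pushouts along them (\ref{push}).
\end{enumerate}

\lead
The neighborhood $ZA$ can be removed from the definition of a Dwyer map by
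means of

\subsection{Cones}\label{cone}

Let $X_\bot$ be obtained from $X$ by adjoining a new initial object $\bot$,
all maps out of which are weak equivalences. This is functorial in $X$.
Clearly
\begin{enumerate}
\item \emph{a map $B\to X_\bot$ is the same as a cosieve $U\subset B$, the
  preimage of $X$, together with a map $U\to X$.}
\end{enumerate}
It follows that
\begin{enumerate}\setcounter{enumi}{1}
\item \emph{a sieve $A\subset B$ is a Dwyer inclusion iff there are a map
  $r\colon B\to A_\bot$ and a natural weak equivalence $s\colon r\to 1$ of
  maps $B\to B_\bot$, both of which restrict to the identity on $A$.}
\end{enumerate}
Indeed, a pair as in \ref{dwyer} extends to $B$ by putting $rb=\bot$ outside
$ZA$. Conversely, given a pair as in (ii), $r^{-1}A$ is a cosieve that contains
$A$, and each of its objects $b$ receives the map $s_b$ from $A$. Hence
$r^{-1}A=ZA$, and we can restrict $r$ and $s$ to it.

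\lead
The maps against which we are going to lift are

\subsection{The projections $Ef\to Y$}

Given $f\colon X\to Y\in\RelCat$, let $Ef$ be the following variant of the
comma category of $f$.
\begin{enumerate}
\item An object is a quadruple $(x,w,y,e)$ with $x\in X_\bot$, $y\in Y$ and
  $e\in\mx 1$, in which $w\colon f_\bot x\to y$ is a weak equivalence of
  $Y_\bot$ that is an identity if $e=0$.
\item A map is a triple of maps $x\to x'$, $y\to y'$, $e\to e'$, of which the
  first two commute with $w$ and $w'$. It is a weak equivalence if its
  components are.
\end{enumerate}
The projection $Ef\to Y$ sends $(x,w,y,e)$ to $y$. A map $B\to Ef$ is thus a
quadruple $(x,w,y,e)$ consisting of maps
\[
  x\colon B\to X_\bot,\qquad y\colon B\to Y,\qquad e\colon B\to\mx 1
\]
and a natural weak equivalence $w\colon f_\bot x\to y$ that is the identity on
the sieve $e^{-1}(0)$.

\subsection{Proposition}\label{lift}

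\emph{A map $i\colon A\to B\in\RelCat$ is a Dwyer map iff it has the left
lifting property with respect to all the projections $Ef\to Y$. In particular,
Dwyer maps are closed under retracts, pushouts and transfinite composites.}

\begin{proof}
Let $A\subset B$ be a Dwyer inclusion, with $r$ and $s$ as in \ref{cone}(ii).
A lifting problem consists of maps $y\colon B\to Y$ and
$(x,w,y|_A,e)\colon A\to Ef$. Extend $x$ and $w$ to $A_\bot$, and $y$ to
$B_\bot$, by giving them the values $\bot$, $1_\bot$ and $\bot$ at $\bot$.
Extend $e$ to $B$ by the value $1$ outside $A$, which is possible because $A$
is a sieve. The composite
\[
  w'\colon f_\bot xr\xrightarrow{\ wr\ }yr\xrightarrow{\ ys\ }y
\]
is a natural weak equivalence that agrees with $w$ on $A$, and hence is the
identity on $e^{-1}(0)\subset A$. So $(xr,w',y,e)\colon B\to Ef$ is a lift.

Conversely, if $i$ has the lifting property, we can solve the problem
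\[
  \xymatrix@C=5em@R=2em{
    A\ar[r]^-{(1,1,i,0)}\ar[d]_{i} & Ei\ar[d]\\
    B\ar[r]_-{1}\ar@{-->}[ur] & B .}
\]
A solution has the form $(r,s,1_B,e)$, where $r\colon B\to A_\bot$ and
$s\colon i_\bot r\to 1$ satisfy $ri=1_A$ and $si=1$, and where the sieve
$A'=e^{-1}(0)$ contains the image of $i$. As $s$ is the identity on $A'$, the
map $r$ sends $A'$ into $A$, and $ir$ is the identity on $A'$. Thus $i$ is an
isomorphism of $A$ onto $A'$, and $A'\subset B$ is a Dwyer inclusion by
\ref{cone}(ii).
\end{proof}

\subsection{Proposition}\label{mono}

\emph{The functor $K_\xi$ takes monomorphisms to Dwyer maps.}

\begin{proof}
By \ref{lift} and adjointness, $K_\xi u$ is a Dwyer map iff $u$ lifts against
all the maps $N_\xi Ef\to N_\xi Y$. It therefore suffices to treat the
generating cofibrations $\partial\Delta[p,q]\to\Delta[p,q]$.

Let $Q=\xi_i(\pq)$, and let $Q'\subset Q$ be the cosieve of the chains that lie
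in some proper face $a\times b$. Then $A=\xi_tQ'$ is a sieve in
$B=\xi_tQ=K_\xi\Delta[p,q]$, and $ZA$ consists of the chains $\tau$ of $Q$ that
meet $Q'$. As $Q'$ is a cosieve, such a $\tau$ has the same maximum as
\[
  r\tau=\tau\cap Q'.
\]
Hence $r\colon ZA\to A$ preserves weak equivalences, and $r\tau\subset\tau$ is
a natural weak equivalence. Both are the identity on $A$, so $A\subset B$ is a
Dwyer inclusion.

It remains to identify $A$ with $K_\xi\partial\Delta[p,q]$, which is the
colimit of the sieves $\xi(a\times b)\subset B$ belonging to the proper faces.
An object $\tau\in B$ lies in $\xi(a\times b)$ iff its longest member is
contained in $a\times b$. So these sieves cover $A$, and each $\tau\in A$ lies
in a smallest one, $S_\tau$. Given compatible maps out of the sieves, define a
map out of $A$ by using the one on $S_\tau$ for the object $\tau$ and for all
maps into $\tau$. This extends each of the given maps. It preserves weak
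equivalences and composites, because a string of maps ending at $\tau$ lies in
$S_\tau$, and it is the only extension. Thus $A$ is the colimit.
\end{proof}

\subsection{Proposition}\label{push}

{\itshape Suppose that
\[
  \xymatrix@=1.8em{A\ar[r]\ar[d]_{i} & C\ar[d]^{j}\\ B\ar[r]_{t} & D}
\]
is a pushout in $\RelCat$ and that $i$ is a Dwyer map. Then
\begin{enumerate}
\item $N$ and $N_\xi$ take this square to Reedy homotopy pushouts, and
\item $D$ is a relative poset whenever $B$ and $C$ are.
\end{enumerate}}

\begin{proof}
By \ref{lift}, $j$ is a Dwyer map too, and we regard $i$ and $j$ as inclusions.
We claim that
\begin{itemize}
\item[$(*)$] \emph{$t$ restricts to an isomorphism
  $B\setminus A\to D\setminus C$, and $t^{-1}(ZC)=ZA$.}
\end{itemize}
On objects the first assertion holds by \ref{relcat}(i). By \ref{cone}(i), the
maps $D\setminus C\to X$ correspond to the maps $D\to X_\bot$ under which the
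preimage of $\bot$ is $C$. By the pushout property these correspond to the maps
$B\to X_\bot$ under which it is $A$, that is, to the maps $B\setminus A\to X$.
The Yoneda lemma now gives the isomorphism. Next, $\chi_{ZA}$ and the constant
map $1$ on $C$ define a map $D\to\mx 1$. The preimage of $1$ is a cosieve that
contains $C$, and hence $ZC$. Thus $t^{-1}(ZC)\subset ZA$, and the opposite
inclusion is obvious.

To prove (i), consider the diagram
\[
  \xymatrix@R=1.6em{
    NA\ar[r]\ar[d] & NZA\ar[r]\ar[d] & NB\ar[d]\\
    NC\ar[r] & NZC\ar[r] & ND .}
\]
The poset $\pq$ has the initial object $(0,0)$, and $ZA$ and $B\setminus A$ are
cosieves. So the bisimplices of $NB$ that are not in $NZA$ are exactly the maps
$\pq\to B\setminus A$ that send $(0,0)$ outside $ZA$. The same holds for $D$
and $C$. By $(*)$, the complement of $NZA$ in $NB$ is therefore mapped
bijectively to the complement of $NZC$ in $ND$, which means that the right
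square is a pushout along a monomorphism. The horizontal maps of the left
square are Reedy equivalences by \ref{dwyer} and \ref{homot}. Hence the outer
rectangle is a homotopy pushout (\ref{hpo}(i)). The statement for $N_\xi$
follows by \ref{key} and \ref{hpo}(ii).

As for (ii), $C$ and $D\setminus C\cong B\setminus A$ are posets, and there is
no map from the second to the first. Let $r$ and $s$ be as in \ref{dwyer} for
$C\subset D$. A map $g\colon c\to d$ with $c\in C$ equals $s_d\circ rg$, and
$rg\colon c\to rd$ lies in the poset $C$. So $g$ is determined by $c$ and $d$,
and $D$ is a poset.
\end{proof}

\section{Proof of theorem \ref{thm}}\label{sec:proof}

One more ingredient is needed, namely the following

\subsection{Proposition}\label{unit}

\emph{The unit $\eta\colon L\to N_\xi K_\xi L$ is a Reedy equivalence for every
$L\in\sS$.}

\begin{proof}
Call $L$ \emph{good} if this holds. The empty object is good. So is
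$\Delta[p,q]$, in view of the square
\[
  \xymatrix@R=1.6em{
    \Delta[p,q]\ar[r]^-{\eta}\ar[d] & N_\xi\xi(\pq)\ar[d]\\
    \Delta[p,0]=N\mn p\ar[r]^-{\pi^{*}} & N_\xi\mn p .}
\]
Here the right hand map is induced by $\xi(\pq)\to\pq\to\mn p$, and the square
commutes because both composites classify that map. The left hand map is a
Reedy equivalence because $\Delta[q]$ is contractible, the bottom one by
\ref{key}, and the right hand one by \ref{proj} and \ref{homot}.

By \ref{mono} and \ref{push}(i), $N_\xi K_\xi$ takes pushouts along
monomorphisms to homotopy pushouts. So such a pushout of three good objects is
good (\ref{hpo}(ii)).

Now let $L\neq\emptyset$ have finitely many nondegenerate bisimplices, and let
$n$ be the largest of their total dimensions $p+q$. Then $L$ is obtained from a
subobject with one nondegenerate bisimplex of dimension $n$ fewer, by attaching
a $\Delta[p,q]$ along its boundary, which has dimension less than $n$. By
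induction on $n$, and then on the number of those bisimplices, $L$ is good.
Finally, any $L$ is the filtered colimit of such finite subobjects, and
$N_\xi K_\xi$ preserves filtered colimits.
\end{proof}

\subsection{Completion of the proof}

Fix the model structure on $\sS$. Let $I$ be the set of boundary inclusions and
$J$ a set of generating trivial cofibrations.

\begin{enumerate}
\item \emph{Existence.} If $u\in J$, then $K_\xi u$ is a Dwyer map
  (\ref{mono}) and $N_\xi K_\xi u$ is a weak equivalence (\ref{unit}). Let $j$
  be a pushout of $K_\xi u$. Then $N_\xi j$ is a weak equivalence by
  \ref{push}(i) and \ref{hpo}(iii), and a monomorphism because $j$ is a Dwyer
  map. So $N_\xi j$ is a trivial cofibration. As $N_\xi$ preserves filtered
  colimits, it also takes transfinite composites of such maps $j$ to trivial
  cofibrations. Now \ref{kan} provides the model structure, and together with
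  \ref{key} it gives \ref{thm}(i) and (ii).

\item \emph{Cofibrations and cofibrant objects.} A cofibration is a retract of
  a transfinite composite of pushouts of maps in $K_\xi I$, and hence is a
  Dwyer map by \ref{mono} and \ref{lift}. The targets of the maps in $K_\xi I$
  are relative posets. If the composite starts at $\emptyset$, then all its
  stages are relative posets, by \ref{push}(ii) and because an increasing
  union of posets is a poset. A retract of a poset is again one. This proves
  \ref{thm}(iii) and (iv).

\item \emph{The Quillen equivalence.} The functor $N_\xi$ preserves fibrations
  and trivial fibrations. The adjoint of a map $g\colon K_\xi L\to X$ is
  $N_\xi g\circ\eta$, and by \ref{unit} this is a weak equivalence iff
  $N_\xi g$ is one, that is, iff $g$ is one.

\item \emph{Properness.} Cofibrations are Dwyer maps, so left properness
  follows from \ref{push}(i) and \ref{hpo}(iii). Right properness passes from
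  $\sS$ to $\RelCat$ because $N_\xi$ preserves pullbacks and fibrations, and
  both preserves and reflects weak equivalences. \qed
\end{enumerate}

\begin{thebibliography}{LTW}

\bibitem[AC]{AC}
K.~Arakawa and B.~Cnossen,
\emph{A short proof of the universality of the relative Rezk nerve},
arXiv:2505.14123.

\bibitem[AM]{AM}
D.~Ara and G.~Maltsiniotis,
\emph{Vers une structure de cat\'egorie de mod\`eles \`a la Thomason sur la
cat\'egorie des $n$-cat\'egories strictes},
Adv. Math. \textbf{259} (2014), 557--654.

\bibitem[BK1]{BK1}
C.~Barwick and D.~M. Kan,
\emph{Relative categories: another model for the homotopy theory of homotopy
theories},
Indag. Math. (N.S.) \textbf{23} (2012), 42--68; arXiv:1011.1691, whose
numbering we follow.

\bibitem[BK2]{BK2}
C.~Barwick and D.~M. Kan,
\emph{$n$-relative categories: a model for the homotopy theory of $n$-fold
homotopy theories},
arXiv:1102.0186.

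\bibitem[BM]{BM}
J.~A. Barmak and E.~G. Minian,
\emph{Strong homotopy types, nerves and collapses},
Discrete Comput. Geom. \textbf{47} (2012), 301--328.

\bibitem[C]{C}
D.-C. Cisinski,
\emph{La classe des morphismes de Dwyer n'est pas stable par r\'etractes},
Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{40} (1999),
227--231.

\bibitem[GJ]{GJ}
P.~G. Goerss and J.~F. Jardine,
\emph{Simplicial homotopy theory},
Progress in Mathematics, vol.~174, Birkh\"auser, 1999.

\bibitem[H]{H}
P.~S. Hirschhorn,
\emph{Model categories and their localizations},
Math. Surveys and Monographs, vol.~99, Amer. Math. Soc., 2003.

\bibitem[LTW]{LTW}
D.~M. Latch, R.~W. Thomason, and W.~S. Wilson,
\emph{Simplicial sets from categories},
Math. Z. \textbf{164} (1979), 195--214.

\bibitem[R]{R}
C.~Rezk,
\emph{A model for the homotopy theory of homotopy theory},
Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

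\bibitem[Th]{Th}
R.~W. Thomason,
\emph{Cat as a closed model category},
Cahiers Topologie G\'eom. Diff\'erentielle \textbf{21} (1980), 305--324.

\end{thebibliography}

\end{document}
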